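\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\E}{\mathbf{E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rd}{{\rm d}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\1}{\mathbf 1}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\lle}{\preccurlyeq}

\title{\Large Large Deviations of Selberg's Central Limit Theorem\\ in Short Intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V=\alpha\log\log T$ with $0\le\alpha\le2$. We prove unconditionally, and uniformly in $\alpha$, that
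\[
\frac1H\,\text{meas}\{u\in[T,T+H]:\log|\zeta(1/2+\ii u)|>V\}\ll\frac{e^{-V^2/\log\log T}}{1+\alpha(2-\alpha)\sqrt{\log\log T}}
\]
whenever $T^{2/3+\varepsilon}\le H\le T$. Arguin and Bailey proved this for $H=T$ and $\alpha$ in a compact subset of $(0,2)$. For $0<\alpha<1$, their bound is shown to hold for $H\ge T^{27/82+\varepsilon}$. Upper bounds of the conjectured order for fractional moments on these intervals follow. We also obtain an asymptotic formula for the tail on the line $\re s=\sigma$ as soon as $(\sigma-1/2)\log T$ tends to infinity, however slowly. The main arithmetic input is a twisted fourth moment in short intervals, which we prove with the Kuznetsov formula.
\end{abstract}

\section{Introduction}
\subsection{Main Results}
Let $\tau$ be a uniform random point of $[T,T+H]$. For $H=T$, Selberg \cite{Sel} showed that $\log|\zeta(1/2+\ii\tau)|$ is asymptotically normal with variance $\frac12\log\log T$. Radziwi{\l}{\l} \cite{Rad} conjectured that the normal law still describes the right tail at $V\sim\alpha\log\log T$, up to a constant factor. Arguin and Bailey \cite{AB} proved the corresponding upper bound for $0<\alpha<2$:
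\begin{equation}\label{eq:AB}
\PP(\log|\zeta(1/2+\ii\tau)|>V)\ll_\alpha\frac{e^{-V^2/\log\log T}}{\sqrt{\log\log T}},\qquad H=T.
\end{equation}
This estimate leaves open the possibility that large values fill an entire interval of length $T^{1-\varepsilon}$. We prove that \eqref{eq:AB} holds in every interval of length $T^{2/3+\varepsilon}$, and we make the dependence on $\alpha$ explicit up to both endpoints. Put
\[
\theta_1=\frac{27}{82},\qquad\theta_2=\frac23.
\]

\begin{thm}\label{thm:main}
Let $k\in\{1,2\}$ and fix $\theta>\theta_k$. Let $T$ be large, $T^\theta\le H\le T$, and $V=\alpha\log\log T$ with $0\le\alpha\le k$. Then
\[
\PP(\log|\zeta(1/2+\ii\tau)|>V)\ll\frac{1}{1+\alpha(k-\alpha)\sqrt{\log\log T}}\exp\Big(-\frac{V^2}{\log\log T}\Big).
\]
The implied constant depends only on $\theta$.
\end{thm}

Most earlier work concerns the long interval. Under the Riemann hypothesis, Gaussian upper bounds go back to Soundararajan \cite{Sou} and Harper \cite{Har}, and Arguin, Bailey and Roberts \cite{ABRo} have extended \eqref{eq:AB} to every $\alpha>0$. Unconditionally, a matching lower bound is due to Arguin and Creighton \cite{AC}. Hagen and Heap \cite{HH} recently proved the Gaussian asymptotic for $V=o(\log\log T)$. For $H=T^\theta$, Ivi\'c \cite{Ivi} adapted Soundararajan's conditional argument, with a loss of $(\log T)^{o(1)}$.

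Theorem \ref{thm:main} also adds to what is known for $H=T$, because $\alpha$ may tend to $2$. In that regime \eqref{eq:AB} does not apply, and the moment bounds of Heap, Radziwi{\l}{\l} and Soundararajan \cite{HRS} give $e^{-V^2/\log\log T}$. The theorem improves on this once $(2-\alpha)\sqrt{\log\log T}\to\infty$.

The exponent $2/3$ is that of Iwaniec's bound \cite{Iwa} for the fourth moment in short intervals. The exponent $27/82$ is that of Karatsuba's theorem \cite{Kar} on critical zeros. It comes from a classical exponent pair, and we have not optimized it.

The second result turns the upper bound into an asymptotic formula, at the price of moving off the line by a growing multiple of the mean spacing of the zeros. Let
\[
\mathcal A_\alpha=\prod_p\Big(1-\frac1p\Big)^{\alpha^2}\sum_{j\ge0}\frac{d_\alpha(p^j)^2}{p^j}
\]
be the arithmetic factor of the $2\alpha$-th moment.

\begin{thm}\label{thm:asymp}
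Let $k,\theta,H$ be as in Theorem \ref{thm:main}, and let $V\sim\alpha\log\log T$ with $\alpha>0$ fixed. Let $\sigma=1/2+\lambda/\log T$, where $\lambda\to\infty$ and $\lambda=(\log T)^{o(1)}$. If $\alpha\ge k$, assume in addition that $\lambda/\log\log T\to\infty$. Then, with $t_\sigma=\log\frac1{2\sigma-1}$,
\[
\PP(\log|\zeta(\sigma+\ii\tau)|>V)\sim\mathcal A_\alpha\int_V^\infty\frac{e^{-y^2/t_\sigma}}{\sqrt{\pi t_\sigma}}\,\rd y.
\]
\end{thm}

For $H=T$, a lower bound of this order for large fixed $\lambda$ is in \cite{AB2}. Asymptotics with the factor $\mathcal A_\alpha$ appear in Ouimet's work \cite{Oui} on local maxima, where $\lambda$ exceeds $(\log\log T)^{9/2}$. The condition $\lambda\to\infty$ is expected to be necessary, since a random matrix factor should enter when $\lambda$ is bounded.

Theorem \ref{thm:main} is proved in Section \ref{sec:main} in three steps.
\begin{enumerate}
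\item We show that the twisted fourth moment on an interval of length $T^\theta$ agrees with the one on an interval of length $T^{19/20}$, which Hughes and Young \cite{HY} evaluated. The difference consists of oscillating divisor correlations with no main term. We bound these by Voronoi summation, the Kuznetsov formula and the spectral large sieve, following the approach of Deshouillers and Iwaniec \cite{DI,DI2}. For spectral treatments of the fourth moment, with and without twists, see Motohashi \cite{Mot,Mot2}.
\item We deduce that the mean of $|\zeta|^{2k}$ against any short nonnegative polynomial is dominated by the same mean for a random Euler product. This plays the role of \cite[Lemma 9]{ABR}.
\item We decompose according to the first block of primes whose sum is unusually large, as in \cite{Har,RS,HRS}, and localize the preceding sum, as in \cite{ABR,AB}. The localizing polynomial is a Fourier integral of truncated exponentials, as in Hagen and Heap \cite[Lemma 2]{HH}. Our good events do not depend on $\alpha$, and this gives the uniformity.
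\end{enumerate}

These results fall short of Radziwi{\l}{\l}'s conjecture. On the critical line we do not obtain the leading constant, the factor $(\log\log T)^{-1/2}$ at $\alpha=2$, or any new bound for $\alpha>2$.

\subsection{Applications}
The proof of Theorem \ref{thm:main} extends the theorem of \cite{HRS} to short intervals.

\begin{cor}\label{cor:moments}
Let $k,\theta,H$ be as in Theorem \ref{thm:main}. Uniformly for $0\le\beta\le2k$,
\[
\int_T^{T+H}|\zeta(1/2+\ii u)|^\beta\,\rd u\ll H(\log T)^{\beta^2/4}.
\]
\end{cor}

Thus all moments up to the fourth satisfy the conjectured upper bound for $H\ge T^{2/3+\varepsilon}$, and all moments up to the second do so for $H\ge T^{27/82+\varepsilon}$. The cases $\beta=2$ and $\beta=4$ are classical consequences of the error terms in the second and fourth moments; see \cite{Mot}.

\medskip
\noindent{\bf Notation.} As in \cite{AB}, we put $t=\log\log T$ and abbreviate $\zeta(1/2+\ii\tau)$ to $\zeta$. The symbols $\PP$ and $\E$ refer to $\tau$. We write $e(x)=e^{2\pi\ii x}$, $d_1=1$, $d_2=d$, and $\widetilde g(s)=\int_0^\infty g(x)x^{s-1}\rd x$. A quantity is \emph{negligible} if it is $O_A(T^{-A})$ for every $A$. By decreasing $\theta$, we may and do assume that $\theta<3/4$.

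\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Fix a smooth function $w\ge0$ that is supported in $[-1,2]$, is positive on $[0,1]$, and has integral $1$. For coprime positive integers $a,b$, put
\[
I_k(H)=\frac1H\int_\R|\zeta(1/2+\ii u)|^{2k}\Big(\frac ab\Big)^{-\ii u}w\Big(\frac{u-T}H\Big)\rd u.
\]

\begin{prop}\label{prop:twisted}
There is $\delta=\delta(\theta)>0$ such that, for $ab\le T^\delta$ and $H\asymp T^\theta$,
\begin{align*}
I_1(H)&=\frac1{\sqrt{ab}}\Big(\log\frac T{2\pi ab}+2\gamma\Big)+O(T^{-\delta})&&\text{if }k=1,\\
I_2(H)&=I_2(T^{19/20})+O(T^{-\delta})&&\text{if }k=2.
\end{align*}
\end{prop}

Next we introduce the random model. Let $(z_p)$ be independent and uniform on the unit circle, with expectation $\EE$. Extend them to a completely multiplicative function $z(n)$, and put
\[
\cZ(s)=\prod_{p\le T}(1-z_pp^{-1/2-s})^{-1}.
\]
A polynomial $F=\sum_{(a,b)=1}c(a,b)z(a)\overline{z(b)}$ is called \emph{$\eta$-short} if it is supported on $ab\le T^\eta$ and $\sum|c(a,b)|\le T^\eta$. Under $\PP$ and $\E$, functions of $(z_p)$ are always evaluated at $z_p=p^{-\ii\tau}$.

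\begin{prop}\label{prop:compare}
There is $\eta=\eta(\theta)>0$ with the following property. Let $\tau$ be uniform on any subinterval of $[T/2,3T]$ of length at least $T^\theta$. Let $F$ be $\eta$-short and nonnegative for all values of $(z_p)$. Then
\begin{align}
\E[F]&=\EE[F]+O(T^{-\eta}),\label{eq:comp0}\\
\E[|\zeta|^{2k}F]&\ll\sup_{|s|\le81/\log T}\EE[|\cZ(s)|^{2k}F]+T^{-\eta}.\label{eq:compk}
\end{align}
\end{prop}

Let $\cL=\lfloor t-C_0\rfloor$, where $C_0$ is a large constant. Split the primes into the blocks $\mathcal P_1=\{p:\log p\le e\}$ and $\mathcal P_j=\{p:e^{j-1}<\log p\le e^j\}$, $2\le j\le\cL$. Define
\begin{equation}\label{eq:blocks}
Y_j=\sum_{p\in\mathcal P_j}\frac{\re z_p}{\sqrt p},\qquad S_\ell=\sum_{j\le\ell}Y_j,\qquad M_j=M(\cL-j+1),\qquad K_j=M_j^2.
\end{equation}
In this section $M=20$. The good events are $G_\ell=\{|Y_j|\le M_j\text{ for all }j\le\ell\}$. The events
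\[
B_\ell=G_\ell\setminus G_{\ell+1}\quad(0\le\ell<\cL),\qquad B_\cL=G_\cL
\]
partition the sample space.

\begin{prop}\label{prop:local}
Uniformly for $0\le\alpha\le k$, $\nu\in\{0,k\}$, $0\le\ell\le\cL$, $u\in\R$ and $\Delta\ge1$,
\[
\E\Big[|\zeta|^{2\nu}e^{2(\alpha-\nu)S_\ell}\,\1(B_\ell\cap\{|S_\ell-u|\le\Delta\})\Big]\ll e^{-M(\cL-\ell)}e^{\alpha^2t}\min\Big(1,\frac\Delta{\sqrt t}\Big).
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case $\alpha=0$ is trivial, and the case $\alpha=k$ follows by letting $\alpha\uparrow k$. So let $0<\alpha<k$ and $\Delta=1/\min(\alpha,k-\alpha)\ge1$. For every $\ell$,
\begin{align*}
\1(|\zeta|>e^V)&\le\1(S_\ell>V)+e^{-2kV}|\zeta|^{2k}\1(S_\ell\le V)\\
&\le e^{-2\alpha V}e^{-2|S_\ell-V|/\Delta}\big(e^{2\alpha S_\ell}+|\zeta|^{2k}e^{2(\alpha-k)S_\ell}\big).
\end{align*}
Use this on $B_\ell$ and apply Proposition \ref{prop:local} with $u\in V+\Delta\mathbb Z$. The sums over $u$ and $\ell$ are geometric, so
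\[
\PP(|\zeta|>e^V)\ll e^{-2\alpha V+\alpha^2t}\min(1,\Delta/\sqrt t).
\]
Since $V=\alpha t$ and $1/\Delta\ge\alpha(k-\alpha)/2$, the theorem follows.
\end{proof}

\subsection{Proof of Proposition \ref{prop:twisted}}\label{sec:twisted}
Here and in Sections \ref{sec:shifted} and \ref{sec:kloos}, $\delta$ is small in terms of $\theta$, and $A\lle B$ means $A\ll T^{C\delta}B$ for an absolute constant $C$. Powers of $ab$, logarithms and divisor functions are thus $\lle1$. It suffices to obtain errors $\lle T^{-c}$ with $c=c(\theta)>0$.

Let $H_0=T^{19/20}$. For $H'\in\{H,H_0\}$, Lemma \ref{lem:afe} gives
\begin{equation}\label{eq:expand}
I_k(H')=\sum_{m,n}\frac{d_k(m)d_k(n)}{\sqrt{mn}}\Big(\frac{am}{bn}\Big)^{-\ii T}\Phi_{H'}\Big(\log\frac{am}{bn},mn\Big)+O(T^{-1/4}),
\end{equation}
where
\[
\Phi_{H'}(\xi,y)=2\int w(v)e^{-\ii H'v\xi}\,W\Big(y\Big(\frac{2\pi}{T+H'v}\Big)^k\Big)\rd v.
\]
We study the sum \eqref{eq:expand} with the weight $\Phi=\Phi_H$ if $k=1$, and $\Phi=\Phi_H-\Phi_{H_0}$ if $k=2$. Integration by parts in $v$ shows that
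\begin{equation}\label{eq:Phi}
\xi^iy^j\partial_\xi^i\partial_y^j\Phi(\xi,y)\ll_{i,j,A}(1+H|\xi|)^{-A}(1+y/T^k)^{-A}.
\end{equation}
Moreover $\Phi_{H'}(\xi,y)=2W(y(2\pi/T)^k)+O(H'|\xi|+H'/T)$. Hence
\begin{equation}\label{eq:Phismall}
\Phi(\xi,y)\ll T^{-1/20}(1+T|\xi|)\qquad\text{if }k=2.
\end{equation}
By \eqref{eq:Phi}, the terms with $mn>T^{k+\delta}$ or $|\log(am/bn)|>T^\delta/H$ are negligible, even when summed in absolute value.

The diagonal terms are $m=bl$, $n=al$. For $k=2$ they contribute $\lle T^{-1/20}$ by \eqref{eq:Phismall}. For $k=1$ they contribute the average, over $u=T+Hv$ with weight $w(v)$, of
\[
\frac1{\pi\ii}\int_{(1)}\frac{\zeta(1+2s)}{(ab)^{1/2+s}}\Big(\frac u{2\pi}\Big)^se^{s^2}\frac{\rd s}s=\frac1{\sqrt{ab}}\Big(\log\frac T{2\pi ab}+2\gamma\Big)+O(T^{-1/4}).
\]
Here we moved the line to $\re s=-1/4$.

In the other terms put $x=am$ and $h=am-bn\ne0$. Fix the sign of $h$, and insert smooth partitions of unity with $X\le x\le2X$ and $L\le|h|\le2L$. Up to a negligible error, there remain $O(\log^2T)$ pieces, and they satisfy
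\begin{equation}\label{eq:ranges}
L\ge\tfrac12,\qquad X\lle T^{k/2},\qquad Z:=TL/X\lle T^{1-\theta}.
\end{equation}
Each piece equals $\sqrt{ab}\,\Sigma/X$, where
\[
\Sigma=\sum_{m,n}d_k(m)d_k(n)\Big(1-\frac hx\Big)^{\ii T}U\Big(\frac xX,\frac{|h|}L\Big),
\]
the sum being restricted to the chosen sign of $h$. The function $U$ is supported in $[1,2]^2$, and its derivatives of each order are bounded by \eqref{eq:Phi}.

Pieces with $Z\le T^{1/100}$ occur only for $k=2$. They have $O(XL)$ terms, with $L\lle Z$, and $U\ll T^{-4/100}$ by \eqref{eq:Phismall}. For them, $\Sigma/X\lle T^{-3/100}$. The remaining pieces are covered by the next lemma, which is proved in Section \ref{sec:shifted}.

\begin{lem}\label{lem:shifted}
Assume \eqref{eq:ranges} and $Z\ge T^{1/100}$. Then
\[
\frac\Sigma X\lle\begin{cases}T^{(27-82\theta)/60}+T^{-1/2}&\text{if }k=1,\\ T^{1-3\theta/2}&\text{if }k=2.\end{cases}
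\]
\end{lem}

The exponents are negative because $\theta>\theta_k$. This proves the proposition.\qed

\subsection{Proof of Proposition \ref{prop:compare}}
Take $\eta=\min(\delta/3,1/100)$. For $a\ne b$ we have $\E[(a/b)^{-\ii\tau}]\ll ab\,T^{-\theta}$, which gives \eqref{eq:comp0}.

For \eqref{eq:compk}, cover the range of $\tau$ by consecutive intervals $[T_1,T_1+T^\theta]$. Since $F\ge0$, it is enough to bound
\[
\mathcal I=\sum_{a,b}c(a,b)I_k(T^\theta),
\]
where $I_k$ is centered at $T_1\asymp T$ instead of $T$. Put
\[
\cZ^*(s)=\overline{\cZ(\bar s)},\qquad\zeta_T(s)=\zeta(s)\prod_{p\le T}(1-p^{-s}).
\]
Mertens' estimates give $\zeta_T(1+s)\ll1$ for $|s|\asymp1/\log T$.

Let $k=1$. By orthogonality,
\[
\zeta(1+2s)(ab)^{-1/2-s}=\zeta_T(1+2s)\,\EE\big[\cZ(s)\cZ^*(s)z(a)\overline{z(b)}\big].
\]
Writing the main term of Proposition \ref{prop:twisted} as a residue, we get
\[
\mathcal I=\frac1{\pi\ii}\oint_{|s|=1/\log T}\zeta_T(1+2s)\,\EE[\cZ(s)\cZ^*(s)F]\Big(\frac{T_1}{2\pi}\Big)^s\frac{\rd s}s+O(T^{-\eta}).
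\]
The claim follows from $F\ge0$ and $2|\cZ(s)\cZ^*(s)|\le|\cZ(s)|^2+|\cZ(\bar s)|^2$.

Let $k=2$. Proposition \ref{prop:twisted} lets us replace the length $T^\theta$ by $T_1^{19/20}$. The shifted integral in Lemma \ref{lem:HY} is holomorphic in the shifts. Its value at zero is therefore its mean over the torus $|s_i|=3^i/\log T$, $1\le i\le4$. Comparing Euler products for $\re s_i>0$ and continuing analytically, the function $R_{a,b}$ of that lemma satisfies
\[
R_{a,b}(\mathbf s)=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta_T(1+s_i+s_j)}{\zeta_T(2+s_1+s_2+s_3+s_4)}\;\EE\big[\cZ(s_1)\cZ(s_2)\cZ^*(s_3)\cZ^*(s_4)z(a)\overline{z(b)}\big].
\]
The first factor does not depend on $a,b$. It is $O(1)$ at every signed permutation of a point of the torus, since $|s_i\pm s_j|\asymp1/\log T$ for $i\ne j$. Summing over $a,b$ gives
\[
\mathcal I\ll\sup_{|s_i|\le81/\log T}\big|\EE[\cZ(s_1)\cZ(s_2)\cZ^*(s_3)\cZ^*(s_4)F]\big|+T^{-\eta}.
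\]
As $F\ge0$, the inequality of arithmetic and geometric means completes the proof.\qed

\subsection{Proof of Proposition \ref{prop:local}}\label{sec:local}
Let $\exp_K(x)=\sum_{r\le K}x^r/r!$. For complex $x$,
\begin{equation}\label{eq:trunc}
|\exp_K(x)|\le e^{|x|},\qquad|\exp_K(x)-e^x|\le\sum_{r>K}e^{r-K}\frac{|x|^r}{r!}\le e^{3|x|-K}.
\end{equation}
If $|Y_j|\le M_j$ and $4|\omega|+1\le M$, it follows that $|\exp_{K_j}(\omega Y_j)e^{-\omega Y_j}-1|\le e^{-M_j}$. Therefore, for such $\omega$,
\begin{equation}\label{eq:good}
\prod_{j\le\ell}\exp_{K_j}(\omega Y_j)=e^{\omega S_\ell}(1+r(\omega)),\qquad|r(\omega)|\le2e^{-M}\quad\text{on }G_\ell.
\end{equation}
Define
\begin{equation}\label{eq:PF}
P=\int_{-1/2}^{1/2}e^{-\ii\xi u/\Delta}\prod_{j\le\ell}\exp_{K_j}\big((\alpha-\nu+\ii\xi/\Delta)Y_j\big)\rd\xi,\qquad F=|P|^2\Big|\frac{Y_{\ell+1}}{M_{\ell+1}}\Big|^{2M_{\ell+1}}.
\end{equation}
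The last factor is omitted if $\ell=\cL$. On $G_\ell\cap\{|S_\ell-u|\le\Delta\}$, Equation \eqref{eq:good} gives $\re P\ge(\cos\frac12-2e^{-M})e^{(\alpha-\nu)S_\ell}$. Hence
\begin{equation}\label{eq:majorant}
e^{2(\alpha-\nu)S_\ell}\,\1(B_\ell\cap\{|S_\ell-u|\le\Delta\})\le4F.
\end{equation}
The polynomial $Y_j$ is supported on $ab\le\exp(e^j)$, and its coefficients have absolute sum at most $\exp(e^j)$. The logarithms of the corresponding quantities for $F$ are $\ll\sum_{j\le\cL}K_je^j\ll M^2e^{-C_0}\log T$. So $F$ is $\eta$-short if $C_0$ is large. By Proposition \ref{prop:compare}, it remains to bound $\EE[|\cZ(s)|^{2\nu}F]$ for $|s|\le81/\log T$. The error $T^{-\eta}$ is admissible.

For bounded complex $\omega$ and $p\le T$, a Taylor expansion gives
\begin{equation}\label{eq:prime}
\EE\Big[e^{\omega\re z_p/\sqrt p}\,|1-z_pp^{-1/2-s}|^{-2\nu}\Big]=1+\frac{(\omega+2\nu)^2}{4p}+O\Big(\frac1{p^{3/2}}+\frac{\log p}{p\log T}\Big).
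\end{equation}
Let $\cZ_j$ be the part of $\cZ(s)$ coming from $\mathcal P_j$. Using $|1+x|\le\exp(\re x+|x|^2/2)$ and $\sum_{p\in\mathcal P_j}1/p=1+O(e^{-j})$, we obtain
\begin{equation}\label{eq:block}
\big|\EE[e^{\omega Y_j}|\cZ_j|^{2\nu}]\big|\le\exp\Big(\tfrac14\re\big((\omega+2\nu)^2\big)+O(e^{-j}+e^{j-t})\Big).
\end{equation}
In particular $\EE[e^{C|Y_j|}|\cZ_j|^{2\nu}]\ll_C1$. Then \eqref{eq:trunc} shows that, for bounded $\omega_1,\omega_2$,
\begin{equation}\label{eq:untrunc}
\EE\big[\exp_{K_j}(\omega_1Y_j)\exp_{K_j}(\omega_2Y_j)|\cZ_j|^{2\nu}\big]=\EE\big[e^{(\omega_1+\omega_2)Y_j}|\cZ_j|^{2\nu}\big]+O(e^{-K_j}).
\end{equation}
These errors do not accumulate. Indeed, if $|x_j|\le m_j$ with $m_j\gg1$, and $x_j'=x_j+O(e^{-K_j})$, then
\begin{equation}\label{eq:perturb}
\Big|\prod_jx_j'-\prod_jx_j\Big|\le\Big(\prod_j\big(1+O(e^{-K_j})\big)-1\Big)\prod_jm_j\ll e^{-M}\prod_jm_j.
\end{equation}

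Now write $|P|^2$ as a double integral over $\xi,\xi'$, and factor the expectation by independence. There are three kinds of factors.
\begin{itemize}
\item By \eqref{eq:block}--\eqref{eq:perturb}, the blocks $j\le\ell$ contribute $\ll\exp(\alpha^2\ell-(\xi-\xi')^2\ell/(4\Delta^2))$. The integral of this is $\ll e^{\alpha^2t}\min(1,\Delta/\sqrt{\ell+1})$.
\item Since $x\le e^{x-1}$, we have $|Y_j/M_j|^{2M_j}\le e^{2|Y_j|-2M_j}$. So for $\ell<\cL$, the block $\ell+1$ contributes $\ll e^{-2M(\cL-\ell)}$.
\item By \eqref{eq:prime} with $\omega=0$, the remaining primes contribute $\ll e^{\nu^2(t-\ell)}\ll e^{4(\cL-\ell)}$.
\end{itemize}
Finally $\sqrt{t/(\ell+1)}\ll e^{\cL-\ell}$. Multiplying these bounds proves the proposition.\qed

\subsection{Proof of Lemma \ref{lem:shifted}}\label{sec:shifted}
{\bf Case $k=1$.} For fixed $h$, the variable $x$ runs over one residue class modulo $q=ab$. Write $x=q(j+j_0)$ with $0\le j_0<1$ and $j\asymp J=X/q$. By \eqref{eq:ranges}, $J$ is at least a positive power of $T$, and $h/x=o(1)$. Thus each derivative in $j$ of the phase $\frac T{2\pi}\log(1-h/x)$ is asymptotic to the same derivative of $-Th/(2\pi qj)$. The first derivative has size $Z/J$.

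We apply the exponent pair $BA^3B(0,1)=(\frac{11}{30},\frac{16}{30})$, see \cite[Chapter 3]{GK}. After partial summation, the sum over $j$ is $\ll(Z/J)^{11/30}J^{16/30}+J/Z$. Since $L/X=Z/T$,
\[
\frac\Sigma X\ll\frac{Z^{41/30}X^{1/6}}T+\frac XT\lle T^{(27-82\theta)/60}+T^{-1/2}.
\]

\medskip
\noindent{\bf Case $k=2$.} We first isolate the oscillation. Let $U_0\in C_c^\infty(0,\infty)$ equal $1$ on $[1/2,2]$, and put
\[
\varphi(y)=(1-{\rm sgn}(h)\,y)^{\ii T}\,U_0(yX/L).
\]
On the support of $U$ we have $(1-h/x)^{\ii T}=\varphi(|h|/x)$. As a function of $\log y$, each derivative of the phase of $\varphi$ has size $Z$. The second derivative test and integration by parts give
\begin{equation}\label{eq:mellinphi}
\widetilde\varphi(\ii v)\ll Z^{-1/2},\qquad\widetilde\varphi(\ii v)\ll_A(Z+|v|)^{-A}\quad\text{unless }|v|\asymp Z.
\end{equation}

Write $d(n)=2\sum_{c\mid n}\psi(c/\sqrt n)$, where $\psi$ is smooth, vanishes on $[2,\infty)$, and satisfies $\psi(y)+\psi(1/y)=1$. Localize $c$ smoothly to $[C,2C]$, with $C\ll\sqrt X$. Apart from $\varphi$, the total weight is then a smooth function of $(x/X,|h|/L,c/C)$ with bounded derivatives. We separate its variables by Mellin inversion, truncating the integrals at height $T^\delta$. It is enough to bound
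\[
\Sigma'=\sum_cU_2\Big(\frac cC\Big)\sum_{L\le|h|\le2L}\fa_h\sum_{am\equiv h\ (bc)}d(m)g_h(m),\qquad g_h(m)=U_1\Big(\frac m{X_1}\Big)\varphi\Big(\frac{|h|}{am}\Big).
\]
Here $X_1=X/a$ and $|\fa_h|\le1$, the sign of $h$ is fixed, and $U_1,U_2$ are supported in $[1/2,4]$ with $U_i^{(j)}\ll_jT^{j\delta}$. Detect the congruence with primitive additive characters to the moduli $r=bc/f$. With $R=bC/f$, this gives
\begin{equation}\label{eq:characters}
\Sigma'=\sum_{f\ll bC}\frac1f\sum_{r:\ b\mid fr}\frac{U_2(r/R)}r\sum_h\fa_h\sideset{}{^*}\sum_{\mu\bmod r}e\Big(-\frac{\mu h}r\Big)\sum_md(m)e\Big(\frac{\mu am}r\Big)g_h(m).
\end{equation}

Fix $f$ and $a_1=(a,r)$, at a cost $\lle1$. Put $a'=a/a_1$ and $r'=r/a_1$, and apply Lemma \ref{lem:voronoi} to the sum over $m$, with the reduced fraction $\mu a'/r'$. The main term is negligible by integration by parts, because $Z\ge T^{1/100}$. Next, $x^jg_h^{(j)}(x)\ll_jZ^j$, and so $\widetilde g_h(1-s)\ll X_1^{1-\re s}(1+|s|/Z)^{-A}$ on each vertical line. Moving the contour to the right gives $g_h^\pm(y)\ll_AX_1(Z^2/(X_1y))^A$. The dual variable may therefore be restricted to
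\[
l\le N:=T^\delta Z^2R^2/X_1.
\]
Since $R^2\lle X$ and $X\lle T$, we have
\begin{equation}\label{eq:sizes}
L\lle Z,\qquad N\lle Z^2,\qquad LN/R^2\lle Z^3/T\lle T^{2-3\theta}.
\end{equation}
For $l\le N$, insert $\varphi(y)=\frac1{2\pi}\int\widetilde\varphi(\ii v)y^{-\ii v}\rd v$ and take $s=\frac12+\ii v+\ii v'$. Then
\begin{multline}\label{eq:dual}
\frac1{r'}g_h^\pm\Big(\frac l{r'^2}\Big)=\frac1{4\pi^2}\sqrt{\frac{X_1}l}\iint\widetilde\varphi(\ii v)\,\widetilde U_1(\tfrac12-\ii v')\,\gamma_\pm(\tfrac12+\ii v+\ii v')\\
\times\Big(\frac{X_1l}{r'^2}\Big)^{-\ii v'}\Big(\frac{|h|l}{ar'^2}\Big)^{-\ii v}\rd v\,\rd v'.
\end{multline}
Here $|\gamma_\pm|\le1$, and we may restrict to $|v|\asymp Z$ and $|v'|\le T^{2\delta}$.

It remains to evaluate the sum over $\mu$. Factor $a_1=a_2a_3$, where every prime factor of $a_2$ divides $a'$ and $(a_3,a')=1$. Put
\[
r_1=r/a_2=a_3r',\qquad q_1=a_3b/(b,f),\qquad q_2=a_2a'.
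\]
Since $(a,b)=1$, we have $(q_1,q_2)=1$. The conditions $(a,r)=a_1$ and $b\mid fr$ become exactly $q_1\mid r_1$ and $(r_1,q_2)=1$. By the Chinese remainder theorem,
\[
\sideset{}{^*}\sum_{\mu\bmod r}e\Big(-\frac{\mu h}r\pm\frac{\overline{\mu a'}\,l}{r'}\Big)=c_{a_2}(h)\,S(\overline{q_2}h,\mp a_3l;r_1),
\]
where $c_{a_2}$ is the Ramanujan sum and $S$ is the Kloosterman sum.

Now fix $v'$. Absorb $(r/R)^{2\ii v'}$ into $U_2$ and $c_{a_2}(h)$ into $\fa_h$. Put $\fb_{a_3l}=d(l)l^{-1/2-\ii v'}$ for $l\le N$, and $\fb_n=0$ otherwise. These sequences do not depend on $v$ or $r$, and their $\ell^2$ norms satisfy $\|\fa\|\lle L^{1/2}$ and $\|\fb\|\lle1$. Because $S(m,n;r)=S(-m,-n;r)$, we may take $h>0$. By \eqref{eq:sizes} and $\theta>2/3$, the following lemma applies to the sum over $r_1$, with $R/a_2$ and $a_3N$ in place of $R$ and $N$.

\begin{lem}\label{lem:kloos}
Let $q_1,q_2\lle1$ be coprime, $T^{1/100}\le Z\le T$ and $R\le T$. Let $\fa$ and $\fb$ be supported on $[1,2L]$ and $[1,N]$, where $L,N\lle Z^2$ and $LN/R^2\le T^{-\delta}$. Let $U$ be smooth and supported in $[1/2,4]$, with $U^{(j)}\ll_jT^{2j\delta}$. Then
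\[
\int_{|v|\asymp Z}\Bigg|\sum_{\substack{q_1\mid r\\(r,q_2)=1}}\frac{U(r/R)}r\sum_{h,l}\fa_h\fb_l\Big(\frac{hl}{r^2}\Big)^{-\ii v}S(\overline{q_2}h,\pm l;r)\Bigg|\,\rd v\lle Z^{3/2}\|\fa\|\,\|\fb\|.
\]
\end{lem}

Together with \eqref{eq:mellinphi}, \eqref{eq:characters} and \eqref{eq:dual}, this yields $\Sigma\lle X^{1/2}Z^{-1/2}\cdot Z^{3/2}L^{1/2}$. Therefore $\Sigma/X\lle Z^{3/2}T^{-1/2}\lle T^{1-3\theta/2}$.\qed

\subsection{Proof of Lemma \ref{lem:kloos}}\label{sec:kloos}
Split $h$ and $l$ into dyadic ranges. Then $x=4\pi\sqrt{hl}/(r\sqrt{q_2})$ has a fixed order of magnitude $x_0$, with $T^{-2}\ll x_0\ll T^{-\delta/2}$. For a suitable fixed $U_3\in C_c^\infty(0,\infty)$,
\[
U(r/R)=\frac{U_3(x/x_0)}{2\pi}\int\widetilde U(\ii v'')(r/R)^{-\ii v''}\rd v''.
\]
We may truncate at $|v''|\le T^{3\delta}$. Up to a unimodular constant, $r^{-\ii v''}$ equals $(hl)^{-\ii v''/2}x^{\ii v''}$. The first factor is absorbed into $\fa$ and $\fb$, and the second by translating $v$. So it suffices to bound $\int_{|v|\asymp Z}|\mathcal K(\phi_v)|\rd v$, where $\mathcal K$ is the form in Lemma \ref{lem:DI} and
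\[
\phi_v(x)=U_3(x/x_0)\,x^{-2\ii v}.
\]

Let $\mathcal B$ be either of the Bessel functions $J$, $I$. For $x\le1$ and $\re\mu\ge-1/2$, the power series gives
\[
\mathcal B_\mu(x)=\frac{(x/2)^\mu}{\Gamma(1+\mu)}f_\mu(x),\qquad(x\partial_x)^jf_\mu(x)\ll_j1,
\]
uniformly in $\mu$. For real $y$ we have $|\Gamma(1+2\ii y)\sinh\pi y|^2=\pi y\tanh\pi y$. Integrating by parts in $\log x$, we obtain
\[
\widehat\phi_v(y)\ll_A|y|^{-1/2}\big(1+\big||y|-|v|\big|\big)^{-A}\qquad(y\in\R,\ |y|\ge1).
\]
On the boundary of the rectangle $|\re y|\le1$, $|\im y|\le1/4$, the same argument gives $\widehat\phi_v(y)\ll_Ax_0^{-1/2}Z^{-A}$, which is negligible. The function $\widehat\phi_v$ is holomorphic in the rectangle, so the bound holds inside it too. This covers the exceptional spectrum. Likewise
\[
\int_0^\infty J_{2j-1}(x)\phi_v(x)\frac{\rd x}x\ll_A\frac{j^AZ^{-A}}{(2j-1)!},
\]
so the holomorphic terms in Lemma \ref{lem:DI} are negligible. For all $y\in\R\cup[-\ii/4,\ii/4]$ we now have
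\[
\int_{|v|\asymp Z}|\widehat\phi_v(y)|\,\rd v\ll Z^{-1/2}(1+|y|/Z)^{-3}.
\]
The measure $\mathfrak m$ of Lemma \ref{lem:DI} does not depend on $v$. Integrating against it over dyadic ranges of $|y|$ gives the bound $\lle Z^{-1/2}(Z^2+L+N)\|\fa\|\|\fb\|\lle Z^{3/2}\|\fa\|\|\fb\|$.\qed

\section{Proof of Theorem \ref{thm:asymp}}
Write $\zeta_\sigma=\zeta(\sigma+\ii\tau)$, $\rho=\sigma-1/2$ and $m=\lfloor\alpha\rfloor+2$. Put
\[
\kappa=V/t_\sigma,\qquad\cN=e^{\kappa^2t_\sigma}/\sqrt t,\qquad Q=e^{-2\kappa V}\cN.
\]
Since $t_\sigma\sim t$, we have $\kappa\to\alpha$. The claim is that $\PP(|\zeta_\sigma|>e^V)\sim\mathcal A_\alpha Q/(2\alpha\sqrt\pi)$.

We keep the notation \eqref{eq:blocks} with two changes. First, $M$ is now a large fixed integer, and $C_0$ is large in terms of $M$ and $\alpha$, so that all polynomials below are $\eta$-short. Second, the block sums are now
\[
\widetilde Y_j=\sum_{p\in\mathcal P_j}y_p,\qquad y_p=\sum_{l\le M}\frac{z_p^l}{lp^{l\sigma}},\qquad Y_j=\re\widetilde Y_j.
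\]
The events $G_\ell$ and the last factor in \eqref{eq:PF} are defined with $|\widetilde Y_j|$ in place of $|Y_j|$.

Implied constants may depend on $\alpha$ and $\theta$, but not on $M$ unless indicated. The symbol $o(\cdot)$ refers to $T\to\infty$ with $M$ fixed. We write $o_*(1)$ for a quantity $x$ with $\lim_{M\to\infty}\limsup_{T\to\infty}|x|=0$.

\begin{prop}\label{prop:replace}
Fix $0<\varepsilon<1/10$. Outside an event of probability $(O(\varepsilon)+o_*(1))Q$,
\[
G_\cL\cap\{S_\cL>V+3\varepsilon\}\subset\{|\zeta_\sigma|>e^V\}\subset G_\cL\cap\{S_\cL>V-3\varepsilon\}.
\]
\end{prop}

\begin{prop}\label{prop:law}
For fixed real $x$,
\[
\PP(G_\cL\cap\{S_\cL>V+x\})=\Big(\frac{\mathcal A_\alpha e^{-2\alpha x}}{2\alpha\sqrt\pi}+o_*(1)\Big)Q.
\]
\end{prop}

The theorem follows by letting $T\to\infty$, then $M\to\infty$, and then $\varepsilon\to0$.

\subsection{Proof of Proposition \ref{prop:replace}}
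{\bf The model estimate.} For integers $0\le\nu\le m$, let $F_\nu$ be the polynomial $F$ of \eqref{eq:PF} with $\Delta=1$ and with $\kappa$ in place of $\alpha$. It also depends on $\ell$ and $u$, and the bounds below are uniform in these. For large $M$, \eqref{eq:good} and \eqref{eq:majorant} remain valid.

For $\re s\ge-81/\log T$ and $p\le T$, the expansion \eqref{eq:prime} becomes
\begin{equation}\label{eq:prime2}
\EE\big[e^{\omega\re y_p}|1-z_pp^{-1/2-s}|^{-2\nu}\big]=1+\frac{(\omega+2\nu)^2}{4p^{2\sigma}}+O\Big(\frac1{p^{3/2}}+\frac{\min(1,|s-\rho|\log p)}p\Big).
\end{equation}
The errors sum to $O(\log(2+|s-\rho|\log T))$. If a bounded multiple of $\im y_p$ is added in the exponent, the left side is still $1+O(1/p)$. Hence $\EE[e^{C|\widetilde Y_j|}|\cZ_j|^{2\nu}]\ll_C1$, and \eqref{eq:untrunc} still holds. For large $T$ we have $t_\sigma\le\cL$, and
\[
\sum_{\log p\le e^\ell}p^{-2\sigma}=\min(\ell,t_\sigma)+O(1),\qquad\sum_{\log p>e^\ell}p^{-2\sigma}\le\cL-\ell+O(1).
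\]
Up to a bounded power of $2+|s-\rho|\log T$, the three contributions at the end of Section \ref{sec:local} are therefore
\[
\ll\frac{e^{\kappa^2t_\sigma}}{\sqrt{1+\min(\ell,t_\sigma)}},\qquad\ll e^{-2M(\cL-\ell)},\qquad\ll e^{m^2(\cL-\ell)}.
\]
For $M\ge m^2+1$ we conclude that
\begin{equation}\label{eq:model}
\EE[|\cZ(s)|^{2\nu}F_\nu]\ll(2+|s-\rho|\log T)^{O(1)}e^{-M(\cL-\ell)}\cN.
\end{equation}
The same bound holds for the product $\cZ_X(s)$ restricted to $p\le X:=\exp(e^\cL)$.

\medskip
\noindent{\bf A short approximation to $\zeta_\sigma$.} Fix a smooth function $g$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. By Perron's formula,
\[
D:=\sum_ng\Big(\frac{\log n}{\log X}\Big)\frac{z(n)}{n^\sigma}=\frac1{2\pi\ii}\int_{(1)}\cZ_X(s)\,\Psi(s)\,\rd s,\qquad\Psi(s)=\frac{-1}{s-\rho}\int g'(x)X^{(s-\rho)x}\rd x.
\]
At $z_p=p^{-\ii\tau}$, the same formula holds with $\zeta(1/2+s+\ii\tau)$ in place of $\cZ_X(s)$. Move the line to $\re s=0$. The pole of $\Psi$ at $\rho$ has residue $1$, and the pole of $\zeta$ contributes a negligible amount. Since $g'$ is supported in $[1/2,1]$, we get, for some $c=c(M)>0$ and every $A$,
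\begin{align*}
|\cZ_X(\rho)-D|&\ll_{M,A}e^{-c\lambda}\int_\R\Big|\cZ_X\Big(\frac{\ii y}{\log T}\Big)\Big|\frac{\rd y}{(1+|y|)^A},\\
|\zeta_\sigma-D|&\ll_{M,A}e^{-c\lambda}\int_{|y|\le T^{1/10}}\Big|\zeta\Big(\frac12+\ii\tau+\frac{\ii y}{\log T}\Big)\Big|\frac{\rd y}{(1+|y|)^A}+\frac1T.
\end{align*}
We may apply Proposition \ref{prop:compare} to $\tau+y/\log T$. After rotating each $z_p$, the effect is to replace $s$ by $s+\ii y/\log T$ on the right of \eqref{eq:compk}. As $e^{-c\lambda}\lambda^{O(1)}\to0$, H\"older's inequality and \eqref{eq:model} give
\begin{equation}\label{eq:close}
\EE[|\cZ_X(\rho)-D|^{2\nu}F_\nu]+\E[|\zeta_\sigma-D|^{2k}F_k]=o(e^{-M(\cL-\ell)}\cN),\qquad1\le\nu\le m.
\end{equation}
The same argument with the polynomial $F=1$ gives
\begin{equation}\label{eq:crude}
\E[|\zeta_\sigma-D|^{2k}]\ll_Me^{-c\lambda}(\log T)^4+T^{-\eta}.
\end{equation}
By \eqref{eq:comp0}, \eqref{eq:model} at $s=\rho$, and \eqref{eq:close}, we also have
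\begin{equation}\label{eq:Dmoment}
\E[F_0]+\E[|D|^{2m}F_m]\ll e^{-M(\cL-\ell)}\cN.
\end{equation}

Next put $\widetilde S=\sum_{j\le\cL}\widetilde Y_j$ and $\Pi=\prod_{j\le\cL}\exp_{K_j}(\widetilde Y_j)$. As in \eqref{eq:good}, $|\Pi|=e^{S_\cL}(1+O(e^{-M}))$ on $G_\cL$. We claim that, for $\ell=\cL$,
\begin{equation}\label{eq:DPi}
\E[|D-\Pi|^2F_1]\ll2^{-M}\cN.
\end{equation}
Pass to the model by \eqref{eq:comp0}, and write
\[
D-\Pi=(D-\cZ_X(\rho))+(\cZ_X(\rho)-e^{\widetilde S})+(e^{\widetilde S}-\Pi).
\]
The first difference is handled by \eqref{eq:close}. The second is $O(2^{-M/2}|\cZ_X(\rho)|)$, so \eqref{eq:model} applies. For the third, expand $\EE[|e^{\widetilde S}-\Pi|^2F_1]$ into four terms. Each is a double integral over $\xi,\xi'$ of a product over the blocks. By \eqref{eq:trunc}, removing the truncations changes the $j$-th factor by $O(e^{-K_j})$. By \eqref{eq:perturb}, the four terms therefore agree up to $O(e^{-M}\cN)$, and their main parts cancel. This proves \eqref{eq:DPi}.

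\medskip
\noindent{\bf The exceptional events.} Let $S$ be the random variable equal to $S_\ell$ on $B_\ell$. Cut the range of $S$ into unit intervals. On each, use Markov's inequality and \eqref{eq:majorant}, and then sum the geometric series. From \eqref{eq:Dmoment} we get
\begin{align*}
\PP(S>V+1/\varepsilon)&\ll e^{-2\kappa/\varepsilon}Q,\\
\PP(|D|>e^V/2,\ S<V-1/\varepsilon)&\ll e^{-2(m-\kappa)/\varepsilon}Q,\\
\PP(\{|D|>e^V/2\}\setminus G_\cL)&\ll e^{-M}Q.
\end{align*}
In the last line only $\ell<\cL$ occurs, and we use $F_0$ for $S>V$ and $F_m$ for $S\le V$. In the same way,
\begin{align*}
\PP(G_\cL\cap\{|D-\Pi|>\varepsilon e^V,\ |S-V|\le1/\varepsilon\})&\ll_\varepsilon2^{-M}Q,\\
\PP(|\zeta_\sigma-D|>\varepsilon e^V,\ S\le V+1/\varepsilon)&=o(Q).
\end{align*}
The first of these follows from \eqref{eq:DPi}. If $\alpha<k$, the second follows from \eqref{eq:close}, the series over unit intervals having ratio $e^{-2(k-\kappa)}$. If $\alpha\ge k$, it follows from \eqref{eq:crude}, because $\lambda/t\to\infty$ and $Q=(\log T)^{-\alpha^2+o(1)}$.

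Suppose that none of these five events occurs, and that $M$ is large in terms of $\varepsilon$. Then $S\le V+1/\varepsilon$ and $|\zeta_\sigma-D|\le\varepsilon e^V$. If $|\zeta_\sigma|>e^V$, then $|D|>(1-\varepsilon)e^V$, so $G_\cL$ holds and $|S-V|\le1/\varepsilon$. It follows that $|\Pi|>(1-2\varepsilon)e^V$, and hence $S_\cL>V-3\varepsilon$. Conversely, on $G_\cL\cap\{S_\cL>V+3\varepsilon\}$ we have $|\zeta_\sigma|\ge|\Pi|-2\varepsilon e^V>e^V$.\qed

\subsection{Proof of Proposition \ref{prop:law}}
Define a positive measure on $\R$ by
\[
\mu(f)=\cN^{-1}\,\E\big[e^{2\kappa S_\cL}f(S_\cL-V)\1(G_\cL)\big].
\]
By \eqref{eq:majorant} and \eqref{eq:Dmoment}, it gives mass $O(1)$ to every unit interval. Fix $\chi\in C_c^\infty(\R)$ and let $\psi(y)=\int\chi(\xi)e^{\ii\xi y}\rd\xi$. We first prove
\begin{equation}\label{eq:test}
\mu(|\psi|^2)=\frac{\mathcal A_\alpha}{\sqrt\pi}\int|\psi|^2+o_*(1).
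\end{equation}
In this proof, constants may depend on $\chi$. Consider the short polynomial
\[
P_\chi=\int\chi(\xi)e^{-\ii\xi V}\prod_{j\le\cL}\exp_{K_j}((\kappa+\ii\xi)Y_j)\,\rd\xi.
\]
The function $r$ in \eqref{eq:good} is entire, so Cauchy's estimate gives $r'(\kappa+\ii\xi)\ll e^{-M}$ on $G_\cL$. After one integration by parts,
\[
P_\chi=e^{\kappa S_\cL}\Big(\psi(S_\cL-V)+O\Big(\frac{e^{-M}}{1+|S_\cL-V|}\Big)\Big)\quad\text{on }G_\cL.
\]
Hence $\E[|P_\chi|^2\1(G_\cL)]=(\mu(|\psi|^2)+O(e^{-M}))\cN$. On the complement we use \eqref{eq:comp0}:
\[
\E[|P_\chi|^2\1(G_\cL^c)]\le\sum_{j\le\cL}\EE\Big[|P_\chi|^2\Big|\frac{\widetilde Y_j}{M_j}\Big|^{2M_j}\Big]+O(tT^{-\eta})\ll e^{-M}\cN.
\]
Indeed, in the $j$-th term the $j$-th block contributes $O(e^{-2M_j})$, and the other blocks together contribute $O(\cN)$ after integration.

It remains to evaluate $\E[|P_\chi|^2]$. By \eqref{eq:comp0}, \eqref{eq:untrunc} and \eqref{eq:perturb},
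\[
\E[|P_\chi|^2]=\iint\chi(\xi)\overline{\chi(\xi')}e^{-\ii(\xi-\xi')V}\,\EE\big[e^{(2\kappa+\ii(\xi-\xi'))S_\cL}\big]\rd\xi\,\rd\xi'+O(e^{-M}\cN).
\]
By \eqref{eq:prime2} with $\nu=0$ and $s=\rho$, we have $(1-p^{-2\sigma})^{\omega^2/4}\EE[e^{\omega\re y_p}]=1+O(p^{-3/2})$. The product of these factors over $p\le X$ thus converges locally uniformly, as $T\to\infty$, to an entire function $A_M(\omega)$. It satisfies $A_M(2\alpha)=\mathcal A_\alpha(1+O(2^{-M/2}))$. Since $\lambda\to\infty$, we also have $\prod_{p\le X}(1-p^{-2\sigma})^{-1}\sim\zeta(2\sigma)\sim e^{t_\sigma}$. Therefore
\[
\EE[e^{\omega S_\cL}]=(A_M(\omega)+o(1))e^{\omega^2t_\sigma/4}
\]
locally uniformly in $\omega$. As $V=\kappa t_\sigma$, the double integral equals
\begin{multline*}
e^{\kappa^2t_\sigma}\iint\chi(\xi)\overline{\chi(\xi')}\big(A_M(2\kappa+\ii(\xi-\xi'))+o(1)\big)e^{-(\xi-\xi')^2t_\sigma/4}\,\rd\xi\,\rd\xi'\\
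=\Big(2\sqrt\pi A_M(2\alpha)\int|\chi|^2+o(1)\Big)\cN.
\end{multline*}
By Plancherel, $\int|\psi|^2=2\pi\int|\chi|^2$. This proves \eqref{eq:test}.

The family of functions $|\psi|^2$ is invariant under translation and dilation. Convolving with a narrow member and taking Riemann sums, we can approximate any $f\in C_c(\R)$ by linear combinations of members, in the norm $\sum_{j\in\mathbb Z}\sup_{[j,j+1]}|f|$. This norm controls both $\mu(f)$ and $\int f$. So \eqref{eq:test} holds with $f$ in place of $|\psi|^2$.

By approximation from above and below, using the bound on unit intervals for the tail, it also holds for $f(y)=e^{-2\kappa y}\1(y>x)$. For this $f$, we have $\mu(f)=\PP(G_\cL\cap\{S_\cL>V+x\})/Q$, and $\int f\to e^{-2\alpha x}/(2\alpha)$.\qed

\section{Proof of Corollary \ref{cor:moments}}
Let $\alpha=\beta/2$. Distinguishing whether $|\zeta|\le e^{S_\ell}$ or not, we have
\[
|\zeta|^{2\alpha}\le e^{2\alpha S_\ell}+|\zeta|^{2k}e^{2(\alpha-k)S_\ell}.
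\]
Let $\Delta\to\infty$ in Proposition \ref{prop:local}. This gives $\E[|\zeta|^{2\alpha}\1(B_\ell)]\ll e^{-20(\cL-\ell)}e^{\alpha^2t}$, and it remains to sum over $\ell$.\qed

\appendix
\section{Appendix}
We state here the results from the literature in the form used above.

\subsection{Moments of the Zeta Function}
Let $W(x)=\frac1{2\pi\ii}\int_{(1)}x^{-s}e^{s^2}\frac{\rd s}s$. Shifting the contour shows that $x^jW^{(j)}(x)\ll_{j,A}(1+x)^{-A}$.

\begin{lem}\label{lem:afe}
For $k\in\{1,2\}$ and large $u$,
\[
|\zeta(1/2+\ii u)|^{2k}=2\sum_{m,n}\frac{d_k(m)d_k(n)}{\sqrt{mn}}\Big(\frac mn\Big)^{-\ii u}W\Big(mn\Big(\frac{2\pi}u\Big)^k\Big)+O(u^{-1/4}).
\]
\end{lem}
\begin{proof}
As in \cite[Proposition 2.1]{HY}, the functional equation gives, up to a rapidly decaying error,
\[
|\zeta(1/2+\ii u)|^{2k}=\frac1{\pi\ii}\int_{(1/100)}\zeta(\tfrac12+s+\ii u)^k\zeta(\tfrac12+s-\ii u)^k\,\Gamma_u(s)\,e^{s^2}\frac{\rd s}s.
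\]
Here $\Gamma_u(s)$ is the ratio of gamma factors. By Stirling's formula it equals $(u/2\pi)^{ks}(1+O((1+|s|^2)/u))$ for $|s|\le\log u$, and larger $|s|$ may be discarded. By Weyl's bound for $\zeta$, replacing $\Gamma_u(s)$ by $(u/2\pi)^{ks}$ costs $O(u^{2/3+1/50-1+\varepsilon})$. Now move to $\re s=1$ and expand the Dirichlet series.
\end{proof}

For coprime $a,b$, let $R_{a,b}(\mathbf s)$ be the meromorphic continuation of
\[
\sum_{am_1m_2=bm_3m_4}\ \prod_{i=1}^4m_i^{-1/2-s_i}.
\]
Its Euler product differs only at the primes $p\mid ab$ from that of
\[
R_{1,1}(\mathbf s)=\frac{\prod_{i=1,2}\prod_{j=3,4}\zeta(1+s_i+s_j)}{\zeta(2+s_1+s_2+s_3+s_4)}.
\]

\begin{lem}[Theorem 1.1 in \cite{HY}]\label{lem:HY}
Let $ab\le T^{1/6}$, $s_i\ll1/\log T$ and $H_0=T^{19/20}$. Then
\begin{multline*}
\frac1{H_0}\int\Big(\frac ab\Big)^{-\ii u}\prod_{i=1,2}\zeta(\tfrac12+s_i+\ii u)\prod_{j=3,4}\zeta(\tfrac12+s_j-\ii u)\,w\Big(\frac{u-T}{H_0}\Big)\rd u\\
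=\sum_{\mathbf s'}c_{\mathbf s'}R_{a,b}(\mathbf s')+O\big((ab)^{7/8}T^{-1/12}\big).
\end{multline*}
The sum is over six signed permutations $\mathbf s'$ of $\mathbf s$. The coefficient $c_{\mathbf s'}$ is the weighted mean of $(u/2\pi)^{\sum_i(s_i'-s_i)/2}$, so it is $O(1)$ and independent of $a,b$.
\end{lem}

Before division by $H_0$, the error term in \cite{HY} is $T^{3/4+\varepsilon}(ab)^{7/8}(T/H_0)^{9/4}$. This gives the exponent $-7/80+\varepsilon<-1/12$.

\subsection{Divisor Sums and Kloosterman Sums}
The next lemma is the Voronoi formula in Mellin form. It restates the functional equation of the Estermann function \cite[Chapter 1]{Jut}.

\begin{lem}\label{lem:voronoi}
Let $(\mu,r)=1$ and $g\in C_c^\infty(0,\infty)$. Then
\[
\sum_md(m)e\Big(\frac{\mu m}r\Big)g(m)=\frac1r\int_0^\infty\Big(\log\frac x{r^2}+2\gamma\Big)g(x)\rd x+\frac1r\sum_\pm\sum_{l\ge1}d(l)e\Big(\pm\frac{\bar\mu l}r\Big)g^\pm\Big(\frac l{r^2}\Big),
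\]
where, for any $c>0$,
\[
g^\pm(y)=\frac1{2\pi\ii}\int_{(c)}\widetilde g(1-s)\gamma_\pm(s)y^{-s}\rd s,\qquad\gamma_+(s)=\frac{2\Gamma(s)^2}{(2\pi)^{2s}},\qquad\gamma_-(s)=\gamma_+(s)\cos\pi s.
\]
\end{lem}

\begin{lem}[Theorems 1 and 2 in \cite{DI}]\label{lem:DI}
Let $(q_1,q_2)=1$, let $\fa,\fb$ be supported on $[1,N]$, and fix a sign. For $\phi\in C_c^\infty(0,\infty)$ put
\begin{align*}
\mathcal K(\phi)&=\sum_{h,l}\fa_h\fb_l\sum_{\substack{q_1\mid r\\(r,q_2)=1}}\frac{S(\overline{q_2}h,\pm l;r)}{r\sqrt{q_2}}\,\phi\Big(\frac{4\pi\sqrt{hl}}{r\sqrt{q_2}}\Big),\\
\widehat\phi(y)&=\int_0^\infty\frac{\mathcal B_{2\ii y}(x)-\mathcal B_{-2\ii y}(x)}{\sinh\pi y}\,\phi(x)\frac{\rd x}x,
\end{align*}
where $\mathcal B=J$ for the plus sign and $\mathcal B=I$ for the minus sign. There are a positive measure $\mathfrak m$ on $\R\cup[-\ii/4,\ii/4]$ and numbers $\mathfrak m_j\ge0$, independent of $\phi$, such that
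\[
|\mathcal K(\phi)|\le\int|\widehat\phi|\,\rd\mathfrak m+\sum_{j\ge1}\mathfrak m_j\Big|\int_0^\infty J_{2j-1}(x)\phi(x)\frac{\rd x}x\Big|
\]
and, for $K\ge1$,
\[
\mathfrak m(\{|y|\le K\})+\sum_{j\le K}\mathfrak m_j\ll_\varepsilon N^\varepsilon(K^2+N)\|\fa\|\,\|\fb\|.
\]
\end{lem}
\begin{proof}
By \cite[(1.6)]{DI}, the sums in $\mathcal K$ are the Kloosterman sums for the cusps $\infty$ and $1/q_1$ of $\Gamma_0(q_1q_2)$, up to a unimodular factor depending only on $l$. Apply the Kuznetsov formula \cite[Theorem 1]{DI}. For the minus sign, its kernel $\cosh(\pi y)K_{2\ii y}(x)$ is a constant multiple of ours. The exceptional parameters lie in $[-\ii/4,\ii/4]$ by Selberg's bound.

Each spectral term is a transform of $\phi$ times the product of a linear form in $\fa$ and a linear form in $\fb$. The absolute values of these products, with their normalizing weights, define $\mathfrak m$ for the Maass and Eisenstein spectrum and $\mathfrak m_j$ for holomorphic forms of weight $2j$. The last bound follows from the Cauchy--Schwarz inequality and the large sieve inequalities of \cite[Theorem 2]{DI}.
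\end{proof}

\end{document}
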